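\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Straightened elasticae and exact potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miura's straightening theorem for Euler's elastica problem. If the clamped angles have opposite signs and the distance of the endpoints is close to the length, then the bending energy has a unique global minimizer, which is convex and develops a borderline elastica at each end. We replace the potential $1-\cos\vartheta$ of Miura's phase transition analogy by a nearby trigonometric polynomial, found by maximizing a function of three real variables. For this potential the Modica--Mortola lower bound is attained by exactly one admissible curve. The proof needs only calculus and basic facts on ordinary differential equations.
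\end{abstract}

\maketitle

\section{Introduction}

\emph{Euler's elastica problem} asks for the planar curves of least bending energy
\[
\B[\gamma]=\int_\gamma\kappa^2\,ds
\]
when the length, the endpoints and the tangent directions at the endpoints are prescribed. We write $L$ for the length, $l$ for the distance of the endpoints, and $\theta_0,\theta_1$ for the angles that the end tangents make with the chord. The problem is nonconvex and has infinitely many local minimizers, so the Euler--Lagrange equation alone does not identify the global ones.

Our purpose is to give an elementary proof of the following theorem of Miura \cite[Theorem 1.1]{Mi20} on the \emph{straightening limit} $l\to L$. The terms in it are defined in Section \ref{sec:prelim}.

\begin{theorem}[Miura]\label{thm:main}
Let $L>0$, and let $\theta_0,\theta_1\in(-\pi,\pi)$ have opposite signs, $\theta_0\theta_1<0$. For all $l$ in some interval $(\bar l,L)$, the bending energy has exactly one global minimizer $\gamma_l$. Its tangential angle runs strictly monotonically from $\theta_0$ to $\theta_1$, so that $\gamma_l$ is convex. With
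\begin{equation}\label{eq:eps}
\varepsilon_l:=\frac{L-l}{M},\qquad M:=4\sqrt2\Big(\sin^2\frac{\theta_0}{4}+\sin^2\frac{\theta_1}{4}\Big),
\end{equation}
the curves $s\mapsto\varepsilon_l^{-1}\gamma_l(\varepsilon_ls)$ converge locally smoothly, as $l\to L$, to the borderline elastica with initial angle $\theta_0$. The corresponding statement holds at the other endpoint.
\end{theorem}

The remainder of the introduction compares our argument with earlier ones. Section \ref{sec:prelim} contains the precise statements, and Sections \ref{sec:potential}, \ref{sec:minimal} and \ref{sec:convergence} contain the whole proof of Theorem \ref{thm:main}. Appendix \ref{app}, which that proof does not use, gives a short proof of Miura's companion theorem for curves of free length.

\subsection{Straightened elastica: the known proof}

The proof in \cite{Mi20} passes through the \emph{extensible problem}, in which one minimizes $\varepsilon^2\B+\text{length}$ without a length constraint. In terms of the tangential angle this is a phase transition energy with potential
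\[
W(\phi):=1-\cos\phi .
\]
Miura expands the minimal energy to first order in $\varepsilon$ and deduces weak convergence of the rescaled minimizers. Jacobi elliptic functions are then used to make the convergence smooth and to exclude inflection points. Uniqueness follows from Born's convexification \cite{Bo06}. Finally, a study of the length of the minimizers as a function of $\varepsilon$ carries the results back to fixed length.

Miura and Wheeler \cite{MW25} later extended the uniqueness to $\theta_0\theta_1>0$, a case of the fixed-length problem that we do not treat. They show, from the classification of elasticae, that an elastica with nonconstant monotone curvature is uniquely minimal, and they combine this with the asymptotic analysis of \cite{Mi20}. The curvature of the minimizers in Theorem \ref{thm:main} is not monotone.

\subsection{Exact potential: the idea}

For any function $w(\phi)=a+b\cos\phi+c\sin\phi$, the integral of $w(\vartheta)$ along an admissible curve with tangential angle $\vartheta$ is the constant $aL+bl$. Hence every nonnegative $w$ of this form can serve as the potential in the Modica--Mortola inequality
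\[
\varepsilon\vartheta'^2+\varepsilon^{-1}w(\vartheta)\ge2\sqrt{w(\vartheta)}\,|\vartheta'| .
\]
The choice $w=W$ gives a lower bound for $\B$ that is sharp only in the limit. We take instead the $w$ that gives the best bound for the given $l$. The three conditions for a maximum in $(a,b,c)$ say precisely that the curve with $\varepsilon\vartheta'=\sqrt{w(\vartheta)}$ has the right length and the right endpoint. The bound is therefore attained, and existence, uniqueness and convexity follow together. The best $w$ tends to $W$, which gives the rescaled convergence.

Thus we need no existence or regularity theory for minimizers, no extensible problem, no construction of almost minimizers, no weak compactness and no elliptic functions.

\subsection{Related work and sources}

The inequality above is the device of Modica and Mortola \cite{MM77}, and its use for straightened elasticae, with $w=W$, is due to Miura \cite{Mi20}. That $\kappa^2$ has the form $a+b\cos\vartheta+c\sin\vartheta$ along an elastica is the classical first integral of the pendulum equation. Taking the angle as the parameter of a convex curve goes back to Born \cite{Bo06}, and the function we maximize is the Lagrange dual of the resulting convex problem at fixed length; see also Kallay \cite{Ka86} on least energy curves of prescribed length. For convex arcs of free length, Borb\'ely and Johnson \cite[Section 3]{BJ14} obtain sharp bounds from the Cauchy--Schwarz inequality with the weight $\sqrt{\sin\phi}$; compare \cite{LJ07}. The boundary layer was predicted formally in \cite[Section 4.4.1]{AP10}.

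What we add is the selection of the potential by a maximization over polynomials that are nonnegative on the whole circle. This produces the minimizer, controls its limit, and compares it with all competitors, whether convex or not and of any winding number.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Inextensible problem}

Let $0<l<L$. A unit speed curve $\gamma\in H^2(0,L;\R^2)$ is \emph{admissible} if
\begin{equation}\label{eq:bc}
\begin{aligned}
\gamma(0)&=(0,0),&\gamma'(0)&=(\cos\theta_0,\sin\theta_0),\\
\gamma(L)&=(l,0),&\gamma'(L)&=(\cos\theta_1,\sin\theta_1).
\end{aligned}
\end{equation}
We write $\gamma'=(\cos\vartheta,\sin\vartheta)$, where the \emph{tangential angle} $\vartheta\in H^1(0,L)$ is unique up to a constant in $2\pi\Z$. Then $\B[\gamma]=\int_0^L\vartheta'^2ds$, and for a curve starting at the origin \eqref{eq:bc} means
\begin{equation}\label{eq:constraints}
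\vartheta(0)\in\theta_0+2\pi\Z,\quad\vartheta(L)\in\theta_1+2\pi\Z,\quad\int_0^L(\cos\vartheta,\sin\vartheta)\,ds=(l,0).
\end{equation}
Our minimizer will be smooth, so it is also the unique minimizer among smooth curves, which is the class used in \cite{Mi20}.

\begin{definition}[Borderline elastica]
For $\theta\in[-\pi,\pi]$, the \emph{borderline elastica with initial angle $\theta$} is the unit speed curve $\gamma_B^\theta:[0,\infty)\to\R^2$ that starts at the origin and has tangential angle
\[
\vartheta_B^\theta(s):=4\arctan\Big(e^{-s/\sqrt2}\tan\frac\theta4\Big).
\]
\end{definition}

This angle tends to $0$ and satisfies $\vartheta'=-\sqrt2\sin(\vartheta/2)$, hence $\vartheta'^2=W(\vartheta)$, in agreement with \cite[Definition 2.1]{Mi20}. Differentiating once more, we see that it is the solution of
\begin{equation}\label{eq:pendulum}
2\vartheta''=\sin\vartheta,\qquad\vartheta(0)=\theta,\qquad\vartheta'(0)=-\sqrt2\sin\frac\theta2 .
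\end{equation}
For $|\theta|\le\pi$ we put
\[
V(\theta):=\int_0^{|\theta|}\sqrt{W}\,d\phi=4\sqrt2\sin^2\frac\theta4,\qquad\text{so that}\quad M=V(\theta_0)+V(\theta_1).
\]
Let $\mathcal T$ be the three-dimensional space of functions $w(\phi)=a+b\cos\phi+c\sin\phi$ on $\R$. Convergence in $\mathcal T$ means convergence of the coefficients, and implies uniform convergence.

Reflection in the $x$-axis changes the signs of all angles. So Theorem \ref{thm:main} follows from the next statement.

\begin{theorem}[Inextensible problem]\label{thm:precise}
Let $L>0$ and $-\pi<\theta_0<0<\theta_1<\pi$. There are $\bar l\in(0,L)$ and positive functions $w_l\in\mathcal T$, $\bar l<l<L$, with $w_l\to W$ as $l\to L$, such that the following hold.
\begin{enumerate}
\item For $l\in(\bar l,L)$, the energy $\B$ has a unique minimizer $\gamma_l$ among admissible curves. Its tangential angle $\vartheta_l$ is the solution of
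\begin{equation}\label{eq:ode}
\varepsilon_l\vartheta'=\sqrt{w_l(\vartheta)},\qquad\vartheta(0)=\theta_0,
\end{equation}
and $\vartheta_l(L)=\theta_1$. In particular $\gamma_l$ is smooth and has positive curvature.
\item As $l\to L$, in $C^k([0,R])$ for every $k$ and every $R>0$,
\[
\frac{\gamma_l(\varepsilon_ls)}{\varepsilon_l}\to\gamma_B^{\theta_0}(s),\qquad
\frac{(l,0)-\gamma_l(L-\varepsilon_ls)}{\varepsilon_l}\to\gamma_B^{\theta_1}(s).
\]
\end{enumerate}
\end{theorem}

\subsection{Extensible problem}

The other convergence theorem of \cite{Mi20} allows arbitrary angles but leaves the length $\mathcal L[\gamma]$ free. We reprove it in Appendix \ref{app}.

\begin{theorem}[{Extensible problem, \cite[Theorem 2.2]{Mi20}}]\label{thm:ext}
Let $l_\varepsilon\to l\in(0,\infty)$ and $\theta_j^\varepsilon\to\theta_j$ in $[-\pi,\pi]$, $j=0,1$, as $\varepsilon\to0$. Let $\gamma_\varepsilon:[0,L_\varepsilon]\to\R^2$ minimize $\varepsilon^2\B+\mathcal L$ among smooth unit speed curves of any length with the clamped data $l_\varepsilon,\theta_0^\varepsilon,\theta_1^\varepsilon$.
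\begin{enumerate}
\item If $|\theta_0|<\pi$, then $\varepsilon^{-1}\gamma_\varepsilon(\varepsilon s)\to\gamma_B^{\theta_0}(s)$ locally smoothly. If $|\theta_0|=\pi$, every sequence $\varepsilon\to0$ has a subsequence along which this holds with the limit $\gamma_B^{\pi}$ or $\gamma_B^{-\pi}$.
\item For every $r>0$,
\[
\limsup_{\varepsilon\to0}\ \max_{[r\varepsilon,\,L_\varepsilon-r\varepsilon]}|\gamma_\varepsilon'-(1,0)|\le4e^{-r/\sqrt2}.
\]
\end{enumerate}
\end{theorem}

\section{Construction of the potential}\label{sec:potential}

In Sections \ref{sec:potential}--\ref{sec:convergence} we fix $L,\theta_0,\theta_1$ as in Theorem \ref{thm:precise} and put $I:=[\theta_0,\theta_1]$, so that $M=\int_I\sqrt W\,d\phi$. This section is devoted to the following proposition.

\begin{proposition}\label{prop:potential}
For $l$ close to $L$ there are positive functions $w_l\in\mathcal T$ such that $w_l\to W$ as $l\to L$, and
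\begin{equation}\label{eq:closing}
\varepsilon_l\int_I\frac{(1,\cos\phi,\sin\phi)}{\sqrt{w_l(\phi)}}\,d\phi=(L,l,0).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal T_+$ be the closed cone of nonnegative functions in $\mathcal T$. It is given by $a\ge\sqrt{b^2+c^2}$, so its elements satisfy $0\le w\le2a$. On $\mathcal T_+$ define the continuous function
\begin{equation}\label{eq:D}
D_l(w):=2\int_I\sqrt w\,d\phi-\frac{aL+bl}{\varepsilon_l}.
\end{equation}
Since $aL+bl=a(L-l)+l\,w(0)$ and $L-l=M\varepsilon_l$, we also have
\begin{equation}\label{eq:D2}
D_l(w)=2\int_I\sqrt w\,d\phi-Ma-\frac{l}{\varepsilon_l}\,w(0).
\end{equation}

\emph{Step 1: a maximizer exists and tends to $W$.}
By \eqref{eq:D2}, $D_l(W)=M$, and every $w\in\mathcal T_+$ with $D_l(w)\ge M$ satisfies
\[
Ma+\frac{l}{\varepsilon_l}\,w(0)\le4\pi\sqrt{2a}.
\]
Both terms on the left are nonnegative. Hence $a\le C$ and $w(0)\le C\varepsilon_l/l$, with $C$ independent of $l$. The set $\{D_l\ge M\}$ is therefore nonempty and compact, and $D_l$ has a maximizer $w_l$ in $\mathcal T_+$.

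The $w_l$ are bounded, and any limit point $w_*\in\mathcal T_+$ as $l\to L$ has $w_*(0)=0$. This forces $b=-a$ and $c=0$ for its coefficients, that is, $w_*=aW$. Dropping the last term of \eqref{eq:D2} and passing to the limit in $D_l(w_l)\ge M$ gives $M\le(2\sqrt a-a)M$, or $(\sqrt a-1)^2\le0$. So $a=1$, and $w_l\to W$.

\emph{Step 2: the maximizer is positive.}
For $t>0$, the inequality $D_l(w_l+t)\le D_l(w_l)$ reads
\[
\int_I\frac{2\,d\phi}{\sqrt{w_l+t}+\sqrt{w_l}}\le\frac{L}{\varepsilon_l}.
\]
By monotone convergence, $w_l^{-1/2}$ is integrable on $I$. At a zero $\alpha\in I$, the smooth nonnegative function $w_l$ would satisfy $w_l(\phi)=O((\phi-\alpha)^2)$, which contradicts this integrability. Hence $w_l>0$ on $I$. On $[-\pi,\pi]\setminus I$ the function $W$ is bounded away from zero, because $\theta_0<0<\theta_1$. By Step 1, $w_l>0$ there too when $l$ is close to $L$.

Thus $w_l$ is an interior point of $\mathcal T_+$, and the derivatives of \eqref{eq:D} with respect to $a,b,c$ vanish at $w_l$. These three equations are \eqref{eq:closing}.
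\end{proof}

\section{Minimality and uniqueness}\label{sec:minimal}

We now prove part (1) of Theorem \ref{thm:precise}. Since $\sqrt{w_l}$ is smooth, positive and periodic, \eqref{eq:ode} has a unique solution $\vartheta_l$ on $\R$, which is smooth and strictly increasing. Along it, $ds=\varepsilon_l\,d\phi/\sqrt{w_l(\phi)}$ with $\phi=\vartheta_l(s)$. The first equation in \eqref{eq:closing} therefore says that $\vartheta_l(L)=\theta_1$, and the other two give the integral condition in \eqref{eq:constraints}. So
\[
\gamma_l(s):=\int_0^s(\cos\vartheta_l,\sin\vartheta_l)\,d\sigma,\qquad0\le s\le L,
\]
is admissible.

The next lemma shows that a competitor gains nothing by turning the other way or by making loops.

\begin{lemma}\label{lem:variation}
There is $\bar l<L$ such that, for $l\in(\bar l,L)$, every admissible curve satisfies
\begin{equation}\label{eq:variation}
\int_0^L\sqrt{w_l(\vartheta)}\,|\vartheta'|\,ds\ge\int_I\sqrt{w_l}\,d\phi .
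\end{equation}
Equality holds if and only if $\vartheta$, up to a constant in $2\pi\Z$, is nondecreasing from $\theta_0$ to $\theta_1$.
\end{lemma}

\begin{proof}
The mean value of $\cos\vartheta$ is $l/L$, so $\cos\vartheta(s_*)=l/L$ for some $s_*\in[0,L]$. After adding a constant in $2\pi\Z$ to $\vartheta$, we may assume that $\beta:=\vartheta(s_*)$ is one of the two numbers $\pm\arccos(l/L)$. Put
\[
G(\phi):=\int_\beta^\phi\sqrt{w_l},\qquad P:=\int_{-\pi}^{\pi}\sqrt{w_l},
\]
so that $G(\phi+2\pi m)=G(\phi)+mP$ for $m\in\Z$. As $l\to L$ we have $\beta\to0$ and $w_l\to W$. Hence, for either sign of $\beta$,
\[
G(\theta_0)\to-V(\theta_0),\qquad G(\theta_1)\to V(\theta_1),\qquad P/2\to V(\pi).
\]
Since $0<V(\theta_j)<V(\pi)$, there is $\bar l$, independent of the curve, such that
\[
-P/2<G(\theta_0)<0<G(\theta_1)<P/2\qquad\text{for }l\in(\bar l,L).
\]
Consequently $\theta_j$ is the only point of $\theta_j+2\pi\Z$ at which $|G|$ is smallest, for $j=0,1$. As $G\circ\vartheta$ vanishes at $s_*$, we obtain
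\[
\int_0^L|(G\circ\vartheta)'|\,ds\ge|G(\vartheta(0))|+|G(\vartheta(L))|\ge G(\theta_1)-G(\theta_0),
\]
which is \eqref{eq:variation}. Equality forces $\vartheta(0)=\theta_0$ and $\vartheta(L)=\theta_1$. It then reads $\int_0^L|(G\circ\vartheta)'|=\int_0^L(G\circ\vartheta)'$, so $\vartheta'\ge0$ almost everywhere. The converse is a change of variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise} (1)]
Let $l\in(\bar l,L)$, write $w_l=a_l+b_l\cos+c_l\sin$, and let $\gamma$ be admissible. By \eqref{eq:constraints}, $\int_0^Lw_l(\vartheta)\,ds=a_lL+b_ll$. Completing the square gives
\[
\varepsilon_l\B[\gamma]+\frac{a_lL+b_ll}{\varepsilon_l}
=\frac1{\varepsilon_l}\int_0^L\Big(\varepsilon_l|\vartheta'|-\sqrt{w_l(\vartheta)}\Big)^2ds+2\int_0^L\sqrt{w_l(\vartheta)}\,|\vartheta'|\,ds .
\]
By Lemma \ref{lem:variation}, it follows that
\[
\varepsilon_l\B[\gamma]\ge D_l(w_l).
\]
Equality holds if and only if $\varepsilon_l|\vartheta'|=\sqrt{w_l(\vartheta)}$ almost everywhere and $\vartheta$, suitably normalized, is nondecreasing from $\theta_0$ to $\theta_1$. The curve $\gamma_l$ has both properties. Conversely, they imply that $\vartheta$ solves \eqref{eq:ode}, so $\vartheta=\vartheta_l$ and $\gamma=\gamma_l$.
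\end{proof}

\section{Convergence of minimizers}\label{sec:convergence}

It remains to let $l\to L$ in the equation for $\vartheta_l$.

\begin{proof}[Proof of Theorem \ref{thm:precise} (2)]
The two rescaled curves start at the origin and are defined on $[0,L/\varepsilon_l]$, where $L/\varepsilon_l\to\infty$. Their tangential angles are
\[
\psi_0(s):=\vartheta_l(\varepsilon_ls),\qquad\psi_1(s):=\vartheta_l(L-\varepsilon_ls).
\]
By \eqref{eq:ode}, $\psi_j'=(-1)^j\sqrt{w_l(\psi_j)}$, and hence
\[
2\psi_j''=-b_l\sin\psi_j+c_l\cos\psi_j,\qquad\psi_j(0)=\theta_j,\qquad\psi_j'(0)=(-1)^j\sqrt{w_l(\theta_j)} .
\]
Since $w_l\to W$, we have $b_l\to-1$ and $c_l\to0$. Since $\theta_0<0<\theta_1$, we also have $\psi_j'(0)\to-\sqrt2\sin(\theta_j/2)$. The limiting initial value problem is thus \eqref{eq:pendulum} with $\theta=\theta_j$. Continuous dependence on parameters and initial values gives $\psi_j\to\vartheta_B^{\theta_j}$ in $C^1([0,R])$ for every $R$. Differentiating the equation gives convergence of all higher derivatives, and one integration gives convergence of the curves.
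\end{proof}

This proves Theorem \ref{thm:precise}, and with it Theorem \ref{thm:main}.

\begin{remark}
The minimal energy comes for free. By \eqref{eq:D2},
\[
M\le D_l(w_l)\le2\int_I\sqrt{w_l}\,d\phi-Ma_l\to M,
\]
and so $(L-l)\,\B[\gamma_l]=M\,D_l(w_l)\to M^2$ as $l\to L$.
\end{remark}

\appendix

\section{Straightening in the extensible problem}\label{app}

Here we prove Theorem \ref{thm:ext}. Steps 1 and 3 are condensed forms of the energy arguments in \cite[Sections 3 and 4]{Mi20}. Step 2 replaces the weak compactness and the elliptic functions used there, by showing again that the potential tends to $W$. We use the classical fact that a smooth critical point of $\B+\mathcal L$ under compactly supported variations satisfies $2\kappa''+\kappa^3-\kappa=0$; see \cite{Si08}, where the conserved vector of Step 2 also appears.

We identify $\R^2$ with $\mathbb C$. Let $\vartheta:[0,S]\to\R$ be the tangential angle of the curve $\varepsilon^{-1}\gamma_\varepsilon(\varepsilon s)$, with $\vartheta(0)=\theta_0^\varepsilon$. Its length $S$ and its chord $\lambda:=l_\varepsilon/\varepsilon$ satisfy $S\ge\lambda\to\infty$. Under its own clamped data, this curve minimizes
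\[
F:=\B+\mathcal L-\lambda=\int\big(\vartheta'^2+W(\vartheta)\big)\,ds .
\]
As before, $M=V(\theta_0)+V(\theta_1)$.

\emph{Step 1: the minimal value satisfies $F\le2M+o(1)$.}
Fix $R>0$ and a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $|\beta|\le1$ and $j=0,1$ put
\[
p_j(s):=\beta+\chi(s-R)\big(\vartheta_B^{\theta_j^\varepsilon}(s)-\beta\big),\qquad0\le s\le R+1 .
\]
Consider the smooth curve whose angle follows $p_0$, then equals $\beta$ for a length $t$, and then follows $p_1$ backwards. Its chord is $z(\beta)+te^{i\beta}$, where $z$ is continuous and $|z|\le2R+2$. For small $\varepsilon$, the map $\beta\mapsto\arg(\lambda-z(\beta))$ sends $[-1,1]$ continuously into itself and has values $O(1/\lambda)$. Take for $\beta$ a fixed point, and let $t:=|\lambda-z(\beta)|$. Then the chord is $\lambda$, so the curve is a competitor.

The two borderline arcs contribute at most $2V(\theta_0^\varepsilon)+2V(\theta_1^\varepsilon)$ to $F$, since $\vartheta'^2+W(\vartheta)=2\sqrt{W(\vartheta)}\,|\vartheta'|$ on them. The two cutoff intervals contribute at most $C(e^{-\sqrt2R}+\beta^2)$, with $C$ depending only on $\chi$. The segment contributes $tW(\beta)=O(1/\lambda)$. Now let $\varepsilon\to0$ and then $R\to\infty$.

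\emph{Step 2: smooth convergence along subsequences.}
With $\kappa=\vartheta'$, the Euler--Lagrange equation says that $(\kappa^2-1+2i\kappa')e^{i\vartheta}$ is a constant $b+ic$. Hence
\[
\kappa^2=1+b\cos\vartheta+c\sin\vartheta,\qquad2\kappa'=-b\sin\vartheta+c\cos\vartheta .
\]
Integrating both equations over $[0,S]$ gives
\[
\lambda|b+1|=\Big|\int_0^S\kappa^2ds-(S-\lambda)\Big|\le F,\qquad
\lambda|c|=2|\kappa(S)-\kappa(0)|\le4\sqrt{1+|b|+|c|}.
\]
So $b\to-1$, $c\to0$ and $\kappa(0)^2\to W(\theta_0)$. As in Section \ref{sec:convergence}, every sequence $\varepsilon\to0$ has a subsequence along which $\vartheta$ converges locally smoothly to the solution $\vartheta_*$ of
\[
2\vartheta_*''=\sin\vartheta_*,\qquad\vartheta_*(0)=\theta_0,\qquad\vartheta_*'(0)=\pm\sqrt2\sin\frac{\theta_0}{2},
\]
for one of the two signs. If $\theta_0=0$, then $\vartheta_*=0=\vartheta_B^0$. If $|\theta_0|=\pi$, the two signs give $\vartheta_B^{\pi}$ and $\vartheta_B^{-\pi}$ modulo $2\pi$. In the remaining case we must exclude the plus sign, for which $|\vartheta_*|$ initially increases.

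\emph{Step 3: almost monotonicity.}
Put $u:=V(\dist(\vartheta,2\pi\Z))$. Then $|u'|=\sqrt{W(\vartheta)}\,|\vartheta'|$ almost everywhere, so by Step 1
\[
\int_0^S|u'|\,ds\le\frac F2\le u(0)+u(S)+o(1).
\]
Since $\int_0^SW(\vartheta)\,ds$ is bounded and $S\to\infty$, there are points $s_*\in[S/3,2S/3]$ with $u(s_*)\to0$. For $0\le s_1\le s_2\le s_*$, cutting $[0,S]$ at $s_1,s_2,s_*$ gives
\[
\int_0^S|u'|\,ds\ge u(0)+u(S)-2u(s_*)+2\big(u(s_2)-u(s_1)\big).
\]
Therefore $u(s_2)\le u(s_1)+o(1)$, uniformly in $s_1$ and $s_2$. In the limit, $\dist(\vartheta_*,2\pi\Z)$ is nonincreasing. This excludes the plus sign when $0<|\theta_0|<\pi$, and proves (1).

Taking $s_1=r$ and using (1), we obtain
\[
\limsup_{\varepsilon\to0}\ \max_{[r,s_*]}\dist(\vartheta,2\pi\Z)\le|\vartheta_B^{\theta_0}(r)|\le4e^{-r/\sqrt2}.
\]
The same argument applied to $s\mapsto\vartheta(S-s)$ gives this bound on $[s_*,S-r]$. Since $|e^{i\vartheta}-1|\le\dist(\vartheta,2\pi\Z)$, statement (2) follows. \qed

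\end{document}
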